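\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zt}{\Z[t^{\pm1}]}
\newcommand{\Qt}{\Q[t^{\pm1}]}
\newcommand{\Rt}{R[t^{\pm1}]}
\newcommand{\Al}{\mathcal{A}_R}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\zb}{\bar z}
\newcommand{\hH}{\widehat H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Blanchfield forms, Heegaard splittings,\\ and null LP-surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

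\begin{document}

\maketitle

\begin{abstract}
Moussard proved that, for null-homologous knots in rational homology spheres, every isomorphism of Alexander modules
that respects the Blanchfield forms is induced, up to a power of $t$, by finitely many null Lagrangian-preserving
surgeries, and that the same holds over the integers. We give a short proof that treats both cases at once.
After clearing denominators, the isomorphism becomes a map between the homology groups of two Seifert surfaces.
One $2\times2$ block matrix splits this map into elementary factors, and another turns each factor into a Heegaard
splitting. The proof does not use S-equivalence, and the realization theorems for S-equivalence follow from it.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Garoufalidis and Rozansky \cite{GR} showed that knots in integral homology spheres are classified up to null-moves
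by their Blanchfield forms. In \cite{Mo}, Moussard extended this to null-homologous knots in rational homology
spheres, with null Lagrangian-preserving surgeries as moves. She also showed that the isomorphism of Blanchfield
forms induced by the surgeries can be prescribed up to a power of $t$, over $\Q$ and over $\Z$. This refinement is
needed in the study of the associated finite type invariants.

The proof in \cite{Mo} goes through S-equivalence. Seifert matrices are reduced to invertible ones, and Trotter's
scalar form converts the isomorphism into a rational symplectic congruence. This congruence is decomposed using
generators of $\mathrm{Sp}(2g,\Q)$, and the non-integral generators are traded for enlargements and reductions.
The matrix moves are then realized by means of earlier constructions of rational homology spheres with given
linking numbers and of rational homology tori. The integral case needs a separate argument, which rests on
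Trotter's theorem on chains of admissible lattices \cite[Section~3]{Tr}.

In this article we give a proof that needs none of these steps. The homology of a Seifert surface carries an
operator $z$. Suppose that $f$ is a map between two such homology groups which commutes with $z$, and that $f^*f$ and
$ff^*$ both equal $z(1-z)$. Then
$$\begin{pmatrix} z & -f^*\\ -f & 1-z\end{pmatrix}$$
is a projection on the homology of the closed surface made of the two Seifert surfaces. Its kernel and its image are
Lagrangians, so we can fill the two sides of that surface by handlebodies. We obtain a knot that bounds both Seifert
surfaces, and that is therefore one surgery away from each of the two given knots (Section~\ref{sectop}). Up to a power
of $t$, any isomorphism of Blanchfield forms comes from a product of such maps $f$ (Section~\ref{secalg}). Apart from
linear algebra, the Mayer--Vietoris sequence and Alexander duality, we use only the fact that the mapping class group
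of a surface maps onto $\mathrm{Sp}(2g,\Z)$.

Several ideas are borrowed. The description of the Alexander module by means of $z$ is found in Trotter \cite{Tr}.
Section~\ref{secbl} is classical (see Kearton \cite{Ke}, and Friedl and Powell \cite{FP}), and the clearing of
denominators in Lemma~\ref{lemclear} is as in Ranicki \cite{Ra}. The condition on $f$ above is the module version of
the contiguity relation used by Farber \cite{Fa1,Fa2} to classify high-dimensional knots, and the plan of joining two
Seifert structures by a chain of contiguities is also his. Aka, Feller, Miller and Wieser \cite{AFMW} produce pairs
of genus one Seifert surfaces by cutting a Heegaard surface of $S^3$ along a curve, and they describe S-equivalence in
genus one by chains of such pairs. Lemma~\ref{lemsurg} is a special case of \cite[Lemma~6.2]{Mo}. What we need from
these works is proved below. The simplification comes from the direct constructions in Lemmas~\ref{lemfactor}
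and~\ref{lemheeg}, which apply over both rings, in any genus, and to singular Seifert matrices.

Throughout, $R$ is $\Q$ or $\Z$, and homology has coefficients in $R$ unless otherwise stated. Manifolds and knots are
oriented. A cycle and its homology class often share a name.

\subsection{Alexander module and Blanchfield form}

An \emph{$R$SK-pair} $(M,K)$ consists of a closed $3$-manifold $M$ with the $R$-homology of $S^3$ and a knot $K$ that
vanishes in $H_1(M;\Z)$. Pairs are considered up to orientation-preserving homeomorphism. Let $X$ be the exterior
of $K$, let $\tilde X$ be its infinite cyclic covering, and let $\tau$ be the deck transformation given by the
meridian of $K$. The \emph{Alexander module} is the torsion $\Rt$-module $\Al(K)=H_1(\tilde X)$, where $t$ acts
by $\tau$.

Let $a$ and $b$ be $1$-cycles of $\tilde X$ with disjoint projections to $X$. Choose a nonzero $\delta\in\Qt$ and a
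rational chain $C$ with $\partial C=\delta(\tau)a$, and put
$$\lk_e(a,b)=\frac1{\delta(t)}\sum_{k\in\Z}(C\cdot\tau^kb)\,t^k .$$
Modulo $\Qt$, this defines the \emph{Blanchfield form} $\phi_K:\Al(K)\times\Al(K)\to\Q(t)/\Qt$. It is linear in
the first variable and antilinear, for $t\mapsto t^{-1}$, in the second. We keep this target when $R=\Z$. An
isomorphism that preserves the finer form with values in $\Q(t)/\Zt$ also preserves $\phi_K$.

The \emph{$\tau$-class} of an isomorphism $\xi$ of Alexander modules is $\{t^k\xi\mid k\in\Z\}$.

\subsection{Seifert modules}

\begin{definition}
A \emph{Seifert module} over $R$ is a free $R$-module $H$ of finite rank, with a unimodular alternating form
$\ip{\cdot}{\cdot}$ and an endomorphism $z$ such that
$$\ip{zx}{y}=\ip{x}{\zb y},\qquad\text{where }\zb=1-z.$$
We put $s=z\zb$. A \emph{morphism} $f:H\to H'$ is an $R[z]$-linear map, which need not preserve the forms.
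Its \emph{adjoint} is the morphism $f^*:H'\to H$ defined by $\ip{fx}{y}=\ip{x}{f^*y}$.
We say that $f$ has \emph{weight $n$} if
$$f^*f=s^n\qquad\text{and}\qquad ff^*=s^n.$$
\end{definition}
We have $f^{**}=f$, $z^*=\zb$ and $s^*=s$. Let $\hH=H[s^{-1}]$ be the localization of the $R[z]$-module $H$. Like $H$,
it has no $\Z$-torsion. We make it an $\Rt$-module by letting $t$ act as $-\zb/z$, so that $z$ acts as $(1-t)^{-1}$.
A morphism $f$ induces an $\Rt$-linear map $\hH\to\hH'$, still called $f$.

Let $\Sigma$ be a (connected) Seifert surface of an $R$SK-pair $(M,K)$. Equip $H_\Sigma=H_1(\Sigma)$ with the
intersection form. Let $T_\Sigma$ be a regular neighborhood of $\Sigma$, and put $A_\Sigma=M\setminus\Int T_\Sigma$.
By Alexander duality, the rule $\ip{\lambda(c)}{y}=\lk(c,y)$ defines an isomorphism
$\lambda:H_1(A_\Sigma)\to H_\Sigma$. A cycle $x$ of $\Sigma$ has positive and negative push-offs $x^\pm$ in
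$\partial A_\Sigma$, and $\lk(x^+,y)-\lk(x^-,y)=\ip xy$. So we may define $z$ by the equivalent formulas
\begin{equation}\label{eqpush}
\lambda(x^+)=zx,\qquad \lambda(x^-)=-\zb x .
\end{equation}
The equality $\lk(x^+,y)=\lk(y^-,x)$ says that $H_\Sigma$ is a Seifert module.

In Section~\ref{secbl}, we recall how $\hH_\Sigma$ is identified with $\Al(K)$. The algebraic half of the argument is
the following statement, proved in Section~\ref{secalg}.

\begin{proposition}\label{propchain}
Let $\Sigma$ and $\Sigma'$ be Seifert surfaces of two $R$SK-pairs, and let $\xi:\hH_\Sigma\to\hH_{\Sigma'}$ be an
$\Rt$-isomorphism that preserves the Blanchfield forms. Then there are Seifert modules
$H_\Sigma=H_0,H_1,\dots,H_n=H_{\Sigma'}$ and morphisms $f_i:H_{i-1}\to H_i$ of weight one such that
$z^{-n}f_n\cdots f_1$ lies in the $\tau$-class of $\xi$.
\end{proposition}

\subsection{Lagrangian-preserving surgeries}

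\begin{definition}
An \emph{$R$-homology handlebody} ($R$HH) is a compact $3$-manifold $A$ with the $R$-homology of a handlebody. Its
\emph{Lagrangian} $\Lag_A$ is the kernel of the surjection $H_1(\partial A)\to H_1(A)$. An $R$HH
$A\subset M\setminus K$ is \emph{null} if $H_1(A)\to H_1(M\setminus K)$ is zero. A \emph{null LP-surgery over $R$}
on $(M,K)$ replaces a null $R$HH $A$ by an $R$HH $B$, along an identification $\partial A=\partial B$ for which
$\Lag_A=\Lag_B$.
\end{definition}
For $R=\Z$ these are the integral null LP-surgeries of \cite{Mo}, since the integral and rational Lagrangians of a
$\Z$HH determine each other.

Let $\tilde Y\subset\tilde X$ be the preimage of $X\setminus\Int A$. The infinite cyclic coverings before and after the
surgery are obtained by filling $\tilde Y$ with copies of $A$ and of $B$. By the Mayer--Vietoris sequence, both
Alexander modules are the quotient of $H_1(\tilde Y)$ by the lifts of $\Lag_A=\Lag_B$. This identification is the
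isomorphism \emph{induced} by the surgery. Our aim is the following result, \cite[Theorems~1.13 and~1.14]{Mo}, whose proof is
completed in Section~\ref{sectop}.

\begin{theorem}[Moussard]\label{thLP}
Let $R$ be $\Q$ or $\Z$, let $(M,K)$ and $(M',K')$ be $R$SK-pairs, and let $\xi:\Al(K)\to\Al(K')$ be an isomorphism
that preserves the Blanchfield forms. Then some finite sequence of null LP-surgeries over $R$ leads from $(M,K)$ to
$(M',K')$ and induces an element of the $\tau$-class of $\xi$.
\end{theorem}

\subsection{S-equivalence}

Let $(c_i)$ be a symplectic basis of $H_1(\Sigma;\Z)$, ordered so that $\ip{c_{2k-1}}{c_{2k}}=1$. The associated
\emph{Seifert matrix} is given by $V_{ij}=\lk(c_i,c_j^+)$. The basis of $H_1(A_\Sigma)$ that is dual to $(c_i)$ for
the linking number, placed in one lift of $A_\Sigma$, gives generators $b_i$ of $\Al(K)$. An \emph{enlargement over $R$}
replaces $V$ by
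$$\begin{pmatrix}0&0&0\\1&r&\rho^t\\0&\rho&V\end{pmatrix}\qquad\text{or}\qquad
\begin{pmatrix}0&-1&0\\0&r&\rho^t\\0&\rho&V\end{pmatrix},$$
where the scalar $r$ and the column $\rho$ are over $R$. It induces the isomorphism $b_i\mapsto b'_{i+2}$. The inverse
move is a \emph{reduction}. A \emph{symplectic congruence} replaces $V$ by $PVP^t$ with $P$ symplectic, and induces
$b_j\mapsto\sum_iP_{ij}b'_i$. In Section~\ref{secS}, we read off from our construction the realization statements
of \cite[Proposition~1.6, Theorems~1.8 and~1.10]{Mo}, which refine a theorem of Trotter \cite{Tr}.

\begin{theorem}[Moussard]\label{thS}
In the situation of Theorem~\ref{thLP}, let $V$ and $V'$ be Seifert matrices of $K$ and $K'$. Then some sequence of
enlargements and reductions over $R$ and of integral symplectic congruences leads from $V$ to $V'$ and induces the
$\tau$-class of $\xi$.
\end{theorem}

\section{Computation of the Blanchfield form}\label{secbl}

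In this section, we express the Blanchfield form in terms of $H=H_\Sigma$. Consider the endomorphism $W=tz+\zb$ of
$H\otimes\Rt$. It is the identity at $t=1$, so it is invertible on $H\otimes\Q(t)$. We extend $\ip\cdot\cdot$ to
this space $\Q(t)$-bilinearly.

\begin{lemma}\label{lembl}
The map $H\to\Al(K)$ given by a lift of $\Sigma\cap X$ extends to an $\Rt$-isomorphism $j_\Sigma:\hH\to\Al(K)$. The
module $\hH$ is generated by $H$ over $\Rt$, and for $x,y\in H$,
\begin{equation}\label{eqbl}
\phi_K(j_\Sigma x,j_\Sigma y)=(t-1)\ip{W^{-1}sx}{y}\mod\Qt .
\end{equation}
\end{lemma}
\begin{proof}
Take the lift of $A_\Sigma$ that lies on the positive side of the lifted surface, and write $\tilde c$ for the
corresponding lift of a cycle $c$ of $A_\Sigma$. For a cycle $x$ of $\Sigma$, the chain
$x\times[-1,1]\subset T_\Sigma$ lifts to a homology between $\tau\tilde x^+$ and $\tilde x^-$. By the Mayer--Vietoris
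sequence, $\Al(K)$ is the quotient of $H_1(A_\Sigma)\otimes\Rt$ by the elements $tx^+-x^-$. By \eqref{eqpush},
$\lambda$ identifies this quotient with the cokernel of $W$. This cokernel is $\hH$, because $t\mapsto-\zb/z$ defines a
ring isomorphism
$$R[z,t^{\pm1}]/(tz+\zb)\cong R[z,s^{-1}].$$
(In the first ring, $(1-t)z=1$ and $\zb=-tz$, so $s$ is a unit.) Thus $H$ generates $\hH$, and we have an isomorphism
$\iota:\hH\to\Al(K)$ with $\iota(\lambda(c))=\tilde c$. The isomorphism $j_\Sigma=\iota\circ z$ sends $x\in H$ to
$\tilde x^+$, as required.

Fix a cycle $d$ in $\Int A_\Sigma$, and put $y=\lambda(d)$. For a cycle $c$ of $A_\Sigma$ disjoint from $d$, consider
$\lk_e(\tilde c,\tilde d)-\lk(c,d)$, which represents $\phi_K(\tilde c,\tilde d)$. If $c=\partial C$ in $A_\Sigma$, both
terms equal $C\cdot d$. So the difference is $\psi(\lambda(c))$ for a linear form $\psi$ on $H\otimes\Q(t)$. Since
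$x\times[-1,1]$ misses $d$, we have $\lk_e(\tau\tilde x^+-\tilde x^-,\tilde d)=0$ and $\lk(x^\pm,d)=\ip yx$. Hence
$$\psi(Wx)=t\,\psi(\lambda(x^+))-\psi(\lambda(x^-))=(t-1)\ip xy .$$
Therefore $\phi_K(\iota x,\iota y)$ is represented by $\psi(x)=(t-1)\ip{W^{-1}x}{y}$. Replacing $x$ and $y$ by $zx$
and $zy$ gives \eqref{eqbl}.
\end{proof}

From now on we use $j_\Sigma$ to regard $\phi_K$ as a form on $\hH_\Sigma$. Another lift changes $j_\Sigma$ by a power
of $t$, and does not change this form.

\begin{corollary}\label{corbl}
Let $\Sigma$ and $\Sigma'$ be Seifert surfaces of $(M,K)$ and $(M',K')$.
\begin{enumerate}
\item[(i)] If $f:H_\Sigma\to H_{\Sigma'}$ is a morphism, then $\phi_{K'}(fa,b)=\phi_K(a,f^*b)$ for all
$a\in\hH_\Sigma$ and $b\in\hH_{\Sigma'}$.
\item[(ii)] If $a\in\hH_\Sigma$ and $\phi_K(a,\cdot)=0$, then $a=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
It is enough to check (i) on the generating sets $H_\Sigma$ and $H_{\Sigma'}$. There it follows from \eqref{eqbl}, since $f$
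commutes with $W$ and $s$. In (ii), we may multiply $a$ by a power of $s$, by (i), and so assume that it comes from
$x\in H$. Then \eqref{eqbl} gives $(t-1)sx\in W(H\otimes\Qt)$, so $(t-1)sa$ is a $\Z$-torsion element of $\hH$, and
is zero. As $t-1$ and $s$ are invertible on $\hH$, we get $a=0$.
\end{proof}

\section{Relating Seifert modules}\label{secalg}

Proposition~\ref{propchain} results from two lemmas. The first produces a morphism of some weight, and the second
splits off a factor of weight one.

\begin{lemma}\label{lemclear}
For $\xi$ as in Proposition~\ref{propchain}, there are $n\geq1$ and a morphism $f:H_\Sigma\to H_{\Sigma'}$ of weight $n$
such that $z^{-n}f$ lies in the $\tau$-class of $\xi$.
\end{lemma}
\begin{proof}
Write $H=H_\Sigma$ and $H'=H_{\Sigma'}$. The map $\xi$ commutes with $z=(1-t)^{-1}$. Since $H$ is finitely presented
over $R[z]$, we have $\Hom_{R[z]}(\hH,\hH')=\Hom_{R[z]}(H,H')[s^{-1}]$. So for some $k\geq0$, the map $s^k\xi$ is induced by a
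morphism $f:H\to H'$. For $a,b\in\hH$, Corollary~\ref{corbl}(i) gives
$$\phi_K(f^*fa,b)=\phi_{K'}(fa,fb)=\phi_K(s^ka,s^kb)=\phi_K(s^{2k}a,b).$$
By Corollary~\ref{corbl}(ii), $f^*f=s^{2k}$ on $\hH$. Since $f:\hH\to\hH'$ is bijective, we also have $ff^*=s^{2k}$ on
$\hH'$. Thus a power of $s$ kills the endomorphisms $f^*f-s^{2k}$ of $H$ and $ff^*-s^{2k}$ of $H'$. Replacing $(f,k)$ by
$(s^mf,k+m)$ multiplies them by $s^{2m}$. So we may assume that $f$ has weight $2k$, with $k$ positive and even. Then
$z^{-2k}f=(\zb/z)^k\xi=t^k\xi$.
\end{proof}

\begin{lemma}\label{lemfactor}
A morphism $f:H\to H'$ of weight $n\geq2$ between Seifert modules over $R$ is the composite of a morphism $H\to H''$ of
weight $1$ and a morphism $H''\to H'$ of weight $n-1$, for some Seifert module $H''$ over $R$.
\end{lemma}
\begin{proof}
On the orthogonal sum $(H\oplus H')\otimes\Q$, consider
$$D=\begin{pmatrix}s&f^*\\ f&s^{n-1}\end{pmatrix}.$$
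It is self-adjoint and commutes with $z$. So the quotient $E$ of this space by $\ker D$, with the form $\ip{Da}{b}$, is a
Seifert module over $\Q$. Let $u:H\otimes\Q\to E$ and $v:H'\otimes\Q\to E$ be the natural morphisms. By the definition of
the form,
\begin{equation}\label{equv}
u^*u=s,\qquad v^*u=f,\qquad u^*v=f^*,\qquad v^*v=s^{n-1}.
\end{equation}
Since $f$ has weight $n$, the map $D$ kills all vectors $(f^*y,-sy)$ and $(s^{n-1}x,-fx)$. This means that $uf^*=sv$ and
$vf=s^{n-1}u$. With \eqref{equv}, it follows that
$$uu^*=s\qquad\text{and}\qquad vv^*=s^{n-1}$$
on the images of $u$ and of $v$, which span $E$. For $R=\Q$ we are done, with $H''=E$ and $f=v^*u$.

For $R=\Z$, we need a suitable lattice in $E$. Put $L=u(H)+v(H')$. Since $H$ and $H'$ are unimodular, its dual lattice is
$$L^\#=\{a\in E\mid\ip aL\subset\Z\}=\{a\in E\mid u^*a\in H,\ v^*a\in H'\}.$$
Both lattices are stable under $z$. We have $L\subset L^\#$ by \eqref{equv}, and $sL^\#=uu^*L^\#\subset L$. Put
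$$H''=L+zL^\#,\qquad\text{so that}\qquad (H'')^\#=\{a\in L^\#\mid\zb a\in L\}.$$
Then $H''\subset(H'')^\#$ because $\zb zL^\#\subset L$, and $(H'')^\#\subset H''$ because $a=\zb a+za$. So $H''$ is
unimodular, and it is a Seifert module over $\Z$. As $L\subset H''\subset L^\#$, the maps $u$ and $v^*$ restrict to
morphisms $H\to H''\to H'$, whose adjoints are the restrictions of $u^*$ and $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propchain}]
Take $f$ from Lemma~\ref{lemclear}, and apply Lemma~\ref{lemfactor} $n-1$ times.
\end{proof}

\section{Topological realization of morphisms}\label{sectop}

We now prove Theorem~\ref{thLP}. Lemma~\ref{lemsurg} changes the ambient manifold while keeping a Seifert surface, and
Lemma~\ref{lemheeg} provides a manifold in which the Seifert surface can be changed.

\begin{lemma}\label{lemsurg}
Let $\Sigma$ and $\Sigma'$ be Seifert surfaces of $R$SK-pairs $(M,K)$ and $(M',K')$. Let $h:\Sigma\to\Sigma'$ be an
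orientation-preserving homeomorphism such that $h_*$ commutes with $z$. Then one null LP-surgery over $R$ leads from
$(M,K)$ to $(M',K')$ and induces $j_{\Sigma'}h_*j_\Sigma^{-1}$, up to a power of $t$.
\end{lemma}
\begin{proof}
Thicken $h$ to identify $T_\Sigma$ with $T_{\Sigma'}$. Then $(M',K')$ is obtained from $(M,K)$ by replacing $A_\Sigma$
with $A_{\Sigma'}$. These are $R$HH's by Alexander duality. Since $H_1(M\setminus K)\cong R$ is detected by intersection
with $\Sigma$, the $R$HH $A_\Sigma$ is null. Its boundary is the double of $\Sigma$, so each class in $H_1(\partial A_\Sigma)$
is uniquely of the form $x^++y^-$. By \eqref{eqpush},
$$\Lag_{A_\Sigma}=\{x^++y^-\mid zx=\zb y\}.$$
The same holds for $\Sigma'$, so the two Lagrangians agree. The surgery does not touch $\Sigma$, so the induced
isomorphism sends lifted cycles of $\Sigma$ to the corresponding lifted cycles of $\Sigma'$. These generate the
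Alexander modules.
\end{proof}

\begin{lemma}\label{lemheeg}
Let $S$ and $S'$ be compact connected surfaces, each with one boundary component. Suppose that $H=H_1(S)$ and
$H'=H_1(S')$, with their intersection forms, are given structures of Seifert modules, and let $f:H\to H'$ be a morphism of
weight one. Then there is an $R$SK-pair $(N,J)$ that has $S$ and $S'$ as Seifert surfaces, with the given Seifert
modules, and such that $j_{S'}^{-1}j_S=z^{-1}f$ for suitable lifts.
\end{lemma}
\begin{proof}
Glue $S$ and $-S'$ along their boundaries to get a closed surface $F$, and put $J=\partial S=\partial S'$. Then
$H_1(F)=H\oplus H'$, with intersection form
$\ip{(x,y)}{(x',y')}_F=\ip x{x'}-\ip y{y'}$. Consider the endomorphism
$$p=\begin{pmatrix}z&-f^*\\-f&\zb\end{pmatrix}$$
of $H_1(F)$. Since $f$ has weight one and $z+\zb=1$,
$$p^2=\begin{pmatrix}z^2+s&-f^*\\-f&s+\zb^2\end{pmatrix}=p .$$
Moreover $\ip{pa}b_F+\ip a{pb}_F=\ip ab_F$, because the terms containing $f$ cancel those containing $f^*$. Hence $\ker p$
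and $\im p$ are complementary isotropic summands of $H_1(F)$, and each has half the rank.

Each of them is the Lagrangian of an ordinary handlebody bounded by $F$. Indeed, its integral points form an isotropic
summand of half rank in $H_1(F;\Z)$, which is spanned by one half of a symplectic basis. And any two symplectic bases of
$H_1(F;\Z)$ are related by an orientation-preserving homeomorphism of $F$ \cite[Theorem~6.4]{FM}. Choose handlebodies
$U_\pm$ with
$$\Lag_{U_+}=\ker p,\qquad\Lag_{U_-}=\im p,$$
and orient $N=U_-\cup_FU_+$ so that $U_+$ is on the positive side of $F$. We have $H_1(N)=H_1(F)/(\ker p+\im p)=0$, so
$(N,J)$ is an $R$SK-pair.

Let $a^\pm$ be the push-off of a cycle $a$ of $F$ into $U_\pm$, and let $b$ be any cycle of $F$. If $a\in\ker p$, then $a^+$
bounds in $\Int U_+$, so $\lk(a^+,b)=0$. If $a\in\im p$, then in the same way $\lk(a^-,b)=0$, so $\lk(a^+,b)=\ip ab_F$. Hence for all $a$,
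$$\lk(a^+,b)=\ip{pa}b_F,\qquad\lk(a^-,b)=\ip{(p-1)a}b_F .$$
For $a,b\in H$, the first number is $\ip{za}b$. For $a,b\in H'$, the second number is $\ip{za}b$. Since the positive normal of
$S$ points into $U_+$ and that of $S'$ points into $U_-$, both surfaces have the given Seifert modules.

Finally, $U_-\setminus J$ lifts to the infinite cyclic covering of $N\setminus J$, since its interior misses $S$. Use the
lifts of the two surfaces that bound one such lift. For $x\in H$, the class $p(x,0)=(zx,-fx)$ vanishes in
$H_1(U_-)=H_1(U_-\setminus J)$. So $j_S(zx)=j_{S'}(fx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thLP}]
Choose Seifert surfaces $\Sigma$ and $\Sigma'$ of $K$ and $K'$, and take $H_i$ and $f_i$ from
Proposition~\ref{propchain}. Put $\Sigma_0=\Sigma$ and $\Sigma_n=\Sigma'$. For $0<i<n$, use a symplectic basis of $H_i$ to
identify it with $H_1(\Sigma_i)$, where $\Sigma_i$ is a connected surface with one boundary component.
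Lemma~\ref{lemheeg}, applied to $f_i$, gives a pair $(N_i,J_i)$ with Seifert surfaces $\Sigma_{i-1}$ and $\Sigma_i$. In the
sequence
$$(M,K),\ (N_1,J_1),\ \dots,\ (N_n,J_n),\ (M',K'),$$
consecutive pairs share a Seifert surface, with the same Seifert module. By Lemma~\ref{lemsurg}, they differ by one null
LP-surgery over $R$. Up to a power of $t$, these $n+1$ surgeries induce
$(z^{-1}f_n)\cdots(z^{-1}f_1):\hH_\Sigma\to\hH_{\Sigma'}$, which lies in the $\tau$-class of $\xi$.
\end{proof}

\begin{remark}
Suppose that $R=\Q$ and that $\Sigma$ and $\Sigma'$ have invertible Seifert matrices. Then $\hH=H$ for both
surfaces, and Corollary~\ref{corbl} gives $\xi^*=\xi^{-1}$. So $z\xi$ has weight one, and two surgeries suffice. The
example in \cite[Section~7]{Mo}, whose Seifert matrices are invertible, shows that one surgery does not always suffice.
\end{remark}

\section{Recovering S-equivalence}\label{secS}

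This section is not needed for Theorem~\ref{thLP}. It applies the classical argument on tubes (see \cite{FHMQZ} for a
recent account) to the handlebodies constructed above.

\begin{proof}[Proof of Theorem~\ref{thS}]
Run the proof of Theorem~\ref{thLP} with the surfaces that define $V$ and $V'$, and choose symplectic bases of the
intermediate groups $H_1(\Sigma_i;\Z)$. Each $\Sigma_i$ has the same Seifert matrix in the two pairs that contain it, and the
surgery between these pairs matches the associated generators. So it is enough to join the matrices of $S$ and $S'$ in
Lemma~\ref{lemheeg} by moves that induce the $\tau$-class of the identity of $\Al(J)$.

The handlebody $U_-$ is a connected cobordism, relative to $J$, between the connected surfaces $S$ and $S'$. So it is
built from $1$-handles followed by $2$-handles. The middle level is a Seifert surface $S''$ of $J$, obtained from
either of $S$ and $S'$ by successively adding tubes.

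When a tube is added, represent the current basis by cycles that avoid a disk containing both feet of the tube.
Put in front of this basis a meridian $\mu$ of the tube and a curve $\ell$ that runs along the tube and returns in the
disk, with $\ip\mu\ell=1$. One push-off of $\mu$ bounds a disk that misses the new surface, so the first row or the first
column of the new Seifert matrix is zero. Since the antisymmetric part of this matrix is fixed by the intersection form, the
matrix is an enlargement of the old one. Its entries are linking numbers in $N$, so they lie in $R$. By the proof of
Lemma~\ref{lembl}, the generators associated with a basis $(c_i)$ of a surface $\Sigma$ are
$$b_{2k-1}=-(1-t)j_\Sigma(c_{2k}),\qquad b_{2k}=(1-t)j_\Sigma(c_{2k-1}).$$
The old basis cycles lie on both surfaces, so they give the same generators, and the enlargement induces the identity.

We reach in this way two symplectic bases $(c_i)$ and $(c'_i)$ of $H_1(S'';\Z)$. Write $c'_i=\sum_jP_{ij}c_j$, with $P$ integral
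and symplectic. The two Seifert matrices are congruent by $P$, and $b_j=\sum_iP_{ij}b'_i$, so this congruence also induces
the identity.
\end{proof}

A rational symplectic congruence amounts to a form-preserving isomorphism $h$ of Seifert modules over $\Q$, and then $zh$
has weight one. So the same argument replaces any rational symplectic congruence by enlargements, one integral
symplectic congruence, and reductions. This is the remaining assertion of \cite[Theorem~1.8]{Mo}.

\end{document}
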